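\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\twice}{/\!\!/}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
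\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf Global Feix--Kaledin metrics and projectivized tangent bundles of Fano type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} Abasheva proved that the Feix--Kaledin metric is defined on the whole cotangent bundle of a K\"ahler quotient of a vector space. We replace this sufficient condition by a criterion. Let $N$ be a compact K\"ahler manifold with big tangent bundle, a class which we show to contain all smooth compact quotients of this kind. Then $T^*N$ is hyperk\"ahler, compatibly with its canonical symplectic form, if and only if $\P(TN)$ is of Fano type. In that case every K\"ahler class on $N$ contains a metric whose Feix--Kaledin extension is global. Among all compact K\"ahler manifolds, the same condition characterizes those with a global Feix--Kaledin metric of maximal volume growth. The existence part uses recent theorems of Xu--Zhuang and Odaka on symplectic cones.
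\end{quote}

\tableofcontents

\section{Introduction}

The cotangent bundles of projective spaces \cite{Cal}, flag manifolds \cite{Kr,Biq,Kov}, toric manifolds \cite{BD} and moduli spaces of stable bundles on curves \cite{Hit} all carry hyperk\"ahler metrics. These metrics have the following features in common. We write $\Omega$ for the canonical holomorphic symplectic form on a cotangent bundle.

\begin{definition}
Let $N$ be a complex manifold. A hyperk\"ahler structure $(g,I,J,K)$ on an open subset of $T^*N$ is {\em compatible} if $I$ is the natural complex structure and $\omega_J+\sqrt{-1}\,\omega_K=\Omega$. It is a {\em Feix--Kaledin structure} of a K\"ahler form $\omega_N$ on $N$ if, in addition, it is defined near the zero section, $g$ is invariant under fiberwise rotations, and $\omega_I|_N=\omega_N$. We call it {\em global} if it is defined on all of $T^*N$.
\end{definition}

Feix \cite{Feix} and Kaledin \cite{Kal1} proved that every real analytic K\"ahler form has a Feix--Kaledin structure, with an essentially unique germ. Global existence is a much stronger property. A general source of global structures is the following theorem.

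\begin{theorem}[Abasheva \cite{Ab}]\label{abasheva}
Let $V$ be a unitary representation of a compact group $G_c$ which acts freely on the zero level of a moment map, and let $N=V\twice G_c$ be the K\"ahler quotient. Then the Feix--Kaledin metric of $N$ is global. If $N$ is compact and this metric is complete, then $TN$ is big and nef.
\end{theorem}

Our aim is to find the intrinsic property of $N$ behind this statement. From now on $N$ is a connected compact K\"ahler manifold of dimension $n\ge1$, and
\[
Y=T^*N,\qquad Z=\P(TN)=(Y\setminus N)/\C^\times,\qquad \xi=\cO_Z(1).
\]
Then $-K_Z=n\xi$, and $TN$ is called big if $\xi$ is. A projective manifold is {\em of Fano type} if it carries an effective $\Q$-divisor $\Delta$ with klt singularities such that $-(K+\Delta)$ is ample. Here is the main theorem.

\begin{theorem}\label{main}
Suppose that $TN$ is big. The following are equivalent.
\begin{itemize}
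\item[(i)] $\P(TN)$ is of Fano type.
\item[(ii)] Every K\"ahler class on $N$ contains a form with a global Feix--Kaledin structure.
\item[(iii)] $T^*N$ has a compatible hyperk\"ahler structure.
\item[(iv)] $T^*N$ has a K\"ahler metric with respect to which $\Omega$ is bounded.
\end{itemize}
\end{theorem}

No completeness, symmetry or asymptotic behaviour is assumed in (iii) and (iv). The theorem applies to all the compact manifolds of Theorem~\ref{abasheva}, whether or not their metrics are complete.

\begin{corollary}\label{linear}
Let $N=V\twice G_c$ be as in Theorem~\ref{abasheva}, and compact. Then $TN$ is big and $\P(TN)$ is of Fano type.
\end{corollary}

Condition (i) was studied by Fu and Liu \cite{FL}. They proved that, for big $TN$, it holds exactly when $\Spec\cO(T^*N)$ has symplectic singularities. It is satisfied by the smooth projective horospherical varieties of Picard number one and, by work of H\"oring and Peternell, by the quintic del Pezzo threefold (see \cite[\S1.2]{FL}). All these manifolds therefore have global Feix--Kaledin metrics. In the other direction, we show in Section~\ref{example} that the blow-up of $\P^2$ in four collinear points has big tangent bundle and violates (i). Its cotangent bundle has no compatible hyperk\"ahler structure.

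Bigness itself can be read from the metric. For a global Feix--Kaledin structure, let $\rho\ge0$ be the moment map of the circle action which vanishes on $N$, and put $\cV(t)=\int_{\{\rho<t\}}\omega_I^{2n}$. The next theorem makes no assumption on $TN$.

\begin{theorem}\label{growth}
Every global Feix--Kaledin structure satisfies
\[
\limsup_{t\to\infty}\ \cV(t)/(2\pi t)^{2n}\le\vol(\xi).
\]
There is one for which the left-hand side is positive if and only if $\P(TN)$ is of Fano type. In that case every K\"ahler class has one with $\cV(t)\sim\vol(\xi)(2\pi t)^{2n}$.
\end{theorem}

The necessity of (i) comes from an obstruction that holds for all projective manifolds. We write $A(w)$ for the log discrepancy of a valuation $w$ on $Z$, and use the same symbol for a line bundle on $N$ and its pullbacks.

\begin{theorem}\label{obstruction}
Let $H$ be an ample line bundle on $N$. Suppose that $\Omega$ is bounded for some K\"ahler metric on $T^*N$. Then for every nontrivial quasi-monomial valuation $w$ on $Z$ and every $B>0$ there are $d\ge0$, $m\ge1$ and $0\ne f\in H^0(Z,d\xi+mH)$ with
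\[
w(f)<\frac dn A(w)-Bm .
\]
\end{theorem}

\begin{remark}
One would like a criterion for all $N$, and we do not obtain one. Tori and moduli spaces of stable bundles have global Feix--Kaledin metrics although their tangent bundles are not big. For such manifolds we have only Theorems~\ref{growth} and~\ref{obstruction}. We also make no claim about completeness of the metrics that we construct.
\end{remark}

To construct the metrics we present $T^*N$ as a torus reduction of a symplectic cone. The cone is hyperk\"ahler by the 2026 preprints of Xu and Zhuang \cite{XZ} and Odaka \cite{Od}, which continue work of Namikawa and Odaka \cite{NO}. Only the existence statements depend on these preprints. For flag manifolds the cone is the affine closure of $T^*(G/U)$, familiar from hyperk\"ahler implosion \cite{DKS}; see also \cite{BG}. The idea of passing to a cone of higher dimension also underlies Haydys's correspondence \cite{Hay}. The one-parameter families in Section~\ref{lifting} are instances of Kaledin's twistor deformations \cite{Kal2}.

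Section 2 collects the preliminaries. Section 3 proves Theorem~\ref{obstruction} and the implication (iv)$\Rightarrow$(i). Section 4 constructs the metrics and finishes the proof of Theorem~\ref{main}. Section 5 proves Theorem~\ref{growth} and Corollary~\ref{linear}. The Appendix deduces the equivariant form of the cone theorem that we need.

\section{Preliminaries}

\subsection{Varieties of Fano type}

If $TN$ is big, then $Z$ and $N$ are K\"ahler and Moishezon, hence projective. We write $\pi\colon Y\to N$ for the projection and
\[
R=\cO(Y)=\bigoplus_{d\ge0}R_d,\qquad R_d=H^0(N,S^dTN)=H^0(Z,d\xi).
\]
We use the following facts about a projective manifold $M$.

\begin{itemize}
\item[(F1)] $M$ is of Fano type if and only if $-K_M$ is big and $(M,\Delta)$ is klt for some effective $\Delta\sim_\Q-K_M$. Suppose that $-K_M=q\xi$ with $\xi$ big and $q>0$, and let $\fb_d$ be the base ideal of $|d\xi|$. Taking general members of $|d\xi|$ \cite[Prop.~9.2.26]{Laz}, we see that $M$ is of Fano type if and only if
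\[
\lct(\fb_\bullet):=\sup_d\ d\cdot\lct(\fb_d)>q .
\]
\item[(F2)] If $\lct(\fb_\bullet)<\infty$, there is a nontrivial quasi-monomial valuation $w$ with $A(w)=\lct(\fb_\bullet)\cdot\inf_d w(\fb_d)/d$ \cite[Thm.~1.1]{Xu}.
\item[(F3)] If $M$ is of Fano type, then $H^i(M,\cO_M)=0$ for $i>0$. Its Cox ring, formed with any lattice of finite index in $\Pic(M)$, is finitely generated and has klt, hence rational, singularities \cite[Cor.~1.3.2]{BCHM}, \cite[Thm.~1.1]{GOST}.
\end{itemize}

\subsection{Potentials and K\"ahler reduction}

Our convention is $d^cf=-df\circ I$, so that $dd^c=2\sqrt{-1}\,\partial\bar\partial$.

\begin{lemma}\label{potential}
Let $\omega$ be a $U(1)$-invariant K\"ahler form on $Y$ and $\omega_N=\omega|_N$. There is a unique smooth invariant function $\phi$ vanishing on $N$ with $\omega=\pi^*\omega_N+dd^c\phi$. It is non-negative, and $\frac{d}{d\tau}\phi(e^\tau y)=\rho(e^\tau y)$, where $\rho$ is the moment map vanishing on $N$.
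\end{lemma}

\begin{proof}
Let $E$ be the real Euler field of $Y\to N$. The form $\iota_{IE}\,\omega$ is closed and vanishes on $N$, so it equals $-d\rho$ with $\rho|_N=0$. Then $E=\nabla\rho$, which gives $\rho\ge0$ and $\mathsf L_E\omega=dd^c\rho$. Integrating along the flow of $E$ shows that $\phi(y)=\int_0^1\rho(sy)\,ds/s$ has the required properties. Uniqueness holds because an invariant pluriharmonic function is constant on the fibers.
\end{proof}

The next lemma is the usual formula for a reduced potential \cite{HKLR}.

\begin{lemma}\label{legendre}
Let $T=(\C^\times)^k$ act freely and properly on a complex manifold $M$. Let $dd^c\kappa$ be a K\"ahler form, with $\kappa$ invariant under the compact torus $T_c$. Fix $\ell\in\R^k$ and suppose that the minimum
\[
\Psi(y)=\min_{\tau\in\R^k}\big(\kappa(e^\tau y)-\av{\ell,\tau}\big)
\]
is attained for every $y$. Then the K\"ahler quotient at level $\ell$ is $M/T$, the function $\Psi$ is smooth, and the reduced form pulls back to $dd^c\Psi$.
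\end{lemma}

\begin{proof}
The moment map is $\partial_\tau\kappa(e^\tau y)|_{\tau=0}$, and the function being minimized has positive definite Hessian. So each $T$-orbit meets the level $\ell$ transversally in one $T_c$-orbit, and $\Psi$ is smooth. Since $\Psi(ty)=\Psi(y)+\av{\ell,\log|t|}$, the form $dd^c\Psi$ descends to $M/T$. We have $\Psi\le\kappa$ with equality on the level set. Hence $d^c\Psi=d^c\kappa$ at its points, and $dd^c\Psi$ and $dd^c\kappa$ have the same restriction to it.
\end{proof}

\subsection{Hyperk\"ahler cones}

The following statement is deduced from \cite{XZ,Od} in the Appendix.

\begin{theorem}\label{cone}
Let $X$ be an affine variety with symplectic singularities and symplectic form $\Omega$. Let a torus $\T$ act on $X$ with $\Omega$ as an eigenvector. Suppose that some one-parameter subgroup of $\T$ defines a non-negative grading of $\cO(X)$ with $\cO(X)_0=\C$, in which $\Omega$ has positive degree. Let $o$ be the vertex. Then there is a smooth $\T_c$-invariant function $\kappa>0$ on $X^{\rm reg}\setminus\{o\}$ such that:
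\begin{itemize}
\item[(i)] $dd^c\kappa$ and $\Omega$ are the forms $\omega_I$ and $\omega_J+\sqrt{-1}\,\omega_K$ of a hyperk\"ahler structure;
\item[(ii)] every $f\in\cO(X)$ satisfies $|f|\le C(1+\kappa)^q$ for some $C,q>0$.
\end{itemize}
\end{theorem}

\section{An Obstruction to Hyperk\"ahler Metrics}

\subsection{Peak sections}

Let $H$ be a very ample Hermitian line bundle on $N$. We normalize its curvature form $\theta$ by $\theta=-dd^c\log|\sigma|$ for a local holomorphic frame $\sigma$.

\begin{lemma}\label{peak}
Let $\omega=\pi^*\theta+dd^c\phi$ be a K\"ahler form on $Y$ and let $y\in Y$. There is a constant $C_y$ such that, for all large $m$, some holomorphic section $f$ of $H^m$ on $Y$ satisfies
\[
|f(y)|=e^{m\phi(y)},\qquad \int_Y|f|^2e^{-2m\phi}\,\Omega^n\wedge\bar\Omega^n\le C_y .
\]
\end{lemma}

\begin{proof}
Removing the preimage of a general hyperplane section of $N$ gives an affine open set $Y^\circ\ni y$. Take coordinates $z$ centered at $y$ on a small ball in $Y^\circ$ on which $|z|<1$. Since $\omega>0$, on such a ball there is a frame $\sigma$ of $H$ with $|\sigma|e^{-\phi}\le1$ and equality at $y$. Let $\chi$ be a cutoff function on the ball, equal to $1$ near $y$.

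For large $m$, the metric on $H^m$ multiplied by $\exp(-2m\phi-4n\chi\log|z|)$ has curvature at least $\omega$. H\"ormander's estimate on the Stein manifold $Y^\circ$ \cite[Ch.~VIII, \S6]{Dem} gives a solution of $\bar\partial(v\,\Omega^n)=\bar\partial(\chi\sigma^m\Omega^n)$ whose weighted $L^2$ norm is bounded independently of $m$. The pole of the weight forces $v(y)=0$. The section $f=\chi\sigma^m-v$ is holomorphic on $Y^\circ$ and locally $L^2$ on $Y$, so it extends to $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{obstruction}}

If the conclusion fails, we shall find a tube going to infinity in $Y$ along which $\Omega$ does not decay, while the K\"ahler potential grows at most linearly. These two properties are incompatible with the boundedness of $\Omega$.

\step{1} Let $\omega$ be a K\"ahler form such that
\begin{equation}\label{bounded}
|\Omega(v,v')|\le C\,|v|_\omega|v'|_\omega
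\end{equation}
for all tangent vectors $v,v'$. Rotations multiply $\Omega$ by scalars of modulus one. By the Cauchy--Schwarz inequality, (\ref{bounded}) also holds for the $U(1)$-average of $\omega$, so we may assume $\omega$ invariant.

It suffices to prove the theorem for a multiple of $H$. We may therefore take $H$ very ample with curvature $\theta\ge\omega|_N$. Adding $\pi^*(\theta-\omega|_N)$ to $\omega$ preserves (\ref{bounded}). By Lemma~\ref{potential} we then have
\[
\omega=\pi^*\theta+dd^c\phi,\qquad\phi\ge0 .
\]
Put $b=A(w)/n$, and suppose for a contradiction that
\begin{equation}\label{contrary}
w(f)\ge db-Bm\quad\text{for all } d\ge0,\ m\ge1,\ f\in H^0(Z,d\xi+mH).
\end{equation}

\step{2} We construct the tube. There is a smooth birational model $\mu\colon Z'\to Z$, with a simple normal crossing divisor containing the exceptional locus, on which $w$ is monomial along a stratum. At a general point of this stratum take coordinates $z_1,\dots,z_{2n-1}$, defined near the closure of a small polydisc. We rescale them so that the polydisc is $\Delta=\{|z_i|<e^2\}$. In these coordinates $w$ is the monomial valuation with weights $a_i\ge0$, and the Jacobian of $\mu$ is a unit times $\prod z_i^{A_i-1}$. Moreover $A(w)=\sum_{i\ge1}a_iA_i$.

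We may assume that, near $\mu(\bar\Delta)$, the bundle $H$ is trivialized and $Y\setminus N\to Z$ has a section $\varsigma$. Define
\[
\Phi\colon\C\times\Delta\to Y,\qquad \Phi(z_0,z')=z_0\cdot\varsigma(\mu(z')).
\]
Put $z_i=e^{\zeta_i}$ for $0\le i<2n$. Set $a_0=-b$ and $a=(a_0,\dots,a_{2n-1})\ne0$. For $s\ge0$ let
\[
\cD_s=\{\zeta\in(\C/2\pi\sqrt{-1}\,\Z)^{2n}\ :\ \Re\zeta+sa\in[-1,1]^{2n}\}.
\]
Each $\cD_s$ is compact. We suppress $\Phi^*$ from the notation. Since $\Omega^n$ has degree $n$ along the fibers,
\[
\Omega^n=U(z')\,e^{n\zeta_0+\sum_{i\ge1}A_i\zeta_i}\,d\zeta_0\wedge\dots\wedge d\zeta_{2n-1},
\]
where $U$ is a unit on $\bar\Delta$. We have $na_0+\sum_{i\ge1}A_ia_i=0$. Writing $e_i=\partial/\partial\Re\zeta_i$ and $\Omega_{ij}=\Omega(e_i,e_j)$, we get
\begin{equation}\label{pfaffian}
|\det(\Omega_{ij})|\ge c_0>0\quad\text{on }\bigcup_{s\ge0}\cD_s .
\end{equation}

We shall twice use the following observation. Let $g=\sum c_\beta z^\beta$ be holomorphic on $\C\times\Delta$, and suppose that $\av{a,\beta}\ge-c$ whenever $c_\beta\neq0$. Then
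\begin{equation}\label{PL}
\sup_{\cD_s}|g|\le e^{cs}\sup_{\cD_0}|g| .
\end{equation}
Indeed, for $\zeta\in\cD_0$ the function $\lambda\mapsto e^{-c\lambda}g(\zeta-\lambda a)$ is bounded on $\{\Re\lambda\ge0\}$ by absolute convergence. By the Phragm\'en--Lindel\"of principle it is bounded by its supremum on the imaginary axis, where $\zeta-\lambda a\in\cD_0$.

\step{3} We claim that $\phi\le Bs+C$ on $\cD_s$, with $C$ independent of $s$.

Let $y\in\Phi(\cD_s)$ and let $f$ be the section of $H^m$ given by Lemma~\ref{peak}. The mean value inequality gives $\sup_{\cD_0}|f|\le C'_ye^{Mm}$, where $M$ depends neither on $y$ nor on $m$, and $C'_y$ does not depend on $m$. The part of $f$ of degree $d$ along the fibers lies in $H^0(Z,d\xi+mH)$. By (\ref{contrary}), every exponent $\beta$ in the Taylor series of $f$ therefore satisfies $\av{a,\beta}\ge-Bm$.

The Hermitian norm on $H^m$ and the norm given by the trivialization differ by a factor of at most $e^{M'm}$. So (\ref{PL}) gives
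\[
e^{m\phi(y)}\le C'_y\,e^{m(Bs+M+2M')}.
\]
Taking $m$-th roots and letting $m\to\infty$ proves the claim.

Add to $\phi$ the weight of the metric of $H$ in our trivialization. We obtain a smooth function $u$ with
\begin{equation}\label{lineargrowth}
dd^cu=\omega,\qquad |u|\le C(1+s)\ \text{ on }\cD_s .
\end{equation}

\step{4} Fix a smooth function $\eta\ge0$ of integral one, with compact support in $(-1,1)^{2n}$. For a function $g$ put
\[
\av g_s=\int g(x-sa+\sqrt{-1}\,\vartheta)\,\eta(x)\,dx\,d\vartheta ,
\]
where $d\vartheta$ is the Haar probability measure on $(\R/2\pi\Z)^{2n}$. Regard $v\in\R^{2n}$ as the vector field $\sum v_ie_i$. Then $|v|^2_\omega=\partial_v^2u+\partial_{Iv}^2u$, and the second term has zero average over $\vartheta$. Thus $\av{|v|_\omega^2}_s=\av{\partial_v^2u}_s$. Moving both derivatives onto $\eta$ and using (\ref{lineargrowth}), we get
\begin{equation}\label{transverse}
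\av{|e_i|_\omega^2}_s\le C(1+s).
\end{equation}
For $v=a$ we get $\frac{d^2}{ds^2}\av u_s=\av{|a|_\omega^2}_s$. So $\av u_s$ is convex with at most linear growth, and its derivative is bounded. Hence
\begin{equation}\label{along}
\int_0^\infty\av{|a|_\omega^2}_s\,ds<\infty .
\end{equation}

\step{5} The function $\Omega_{ij}$ is holomorphic on $\C\times\Delta$; write $\Omega_{ij}=\sum c_\beta z^\beta$. By the Cauchy formula, (\ref{bounded}) and (\ref{transverse}),
\[
|c_\beta|\,e^{-s\av{a,\beta}}\le C_\beta\,\av{|\Omega_{ij}|}_s\le C_\beta'(1+s).
\]
So $c_\beta=0$ whenever $\av{a,\beta}<0$. By (\ref{PL}), the matrix $(\Omega_{ij})$ is bounded on $\bigcup_s\cD_s$. By (\ref{pfaffian}), its inverse is bounded too. Consequently $\sum_j|\Omega(a,e_j)|\ge c_1>0$ on the whole tube. Using (\ref{bounded}), the Cauchy--Schwarz inequality and (\ref{transverse}) once more, we find
\[
c_1^2\le C(1+s)\,\av{|a|_\omega^2}_s .
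\]
This contradicts (\ref{along}).\qed

\subsection{Big tangent bundles}

\begin{proposition}\label{necessity}
If $TN$ is big and $\Omega$ is bounded for some K\"ahler metric on $T^*N$, then $Z$ is of Fano type.
\end{proposition}

\begin{proof}
Suppose not. By (F1) and (F2), there is a quasi-monomial valuation $w$ with $w(f)\ge dA(w)/n$ for all $d$ and all $f\in R_d$. Fix an ample $H$. As $\xi$ is big, there is a nonzero section $f_0$ of $d_0\xi-H$ for some $d_0>0$. If $f\in H^0(Z,d\xi+mH)$, then $ff_0^m\in R_{d+md_0}$. Hence
\[
w(f)\ge\frac dnA(w)-m\,w(f_0),
\]
which contradicts Theorem~\ref{obstruction}.
\end{proof}

\subsection{Example: four collinear points}\label{example}

\begin{proposition}
Let $N$ be the blow-up of $\P^2$ in four distinct points of a line. Then $TN$ is big, but $T^*N$ has no compatible hyperk\"ahler structure.
\end{proposition}

\begin{proof}
Take the line to be the line at infinity. Then $R\subset\C[x_1,x_2,p_1,p_2]$, where $(x,p)$ are the standard coordinates on $T^*\C^2$. If one of the four points is the direction of the $x_1$-axis, then $(1/x_1,x_2)$ is a chart along its exceptional curve. The dual fiber coordinates are $(-x_1^2p_1,p_2)$.

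Translations lift to $N$. They vanish on the line at infinity, and the translation $\lambda_i(p)$ in the direction of the $i$-th point vanishes on the $i$-th exceptional curve. So $R$ contains $p_1$, $p_2$ and $x_j(\lambda_1\lambda_2\lambda_3\lambda_4)^M$ for $j=1,2$ and large $M$. These four functions are algebraically independent, so $TN$ is big.

Scalings also lift to $N$, so $R$ is spanned by polynomials $f$ which are homogeneous of some degree $m$ in $x$ and $d$ in $p$. We claim that $m\le d$. Regularity in the chart above says that every monomial $x_1^{i_1}x_2^{i_2}p_1^{j_1}p_2^{j_2}$ of $f$ has $i_1\le2j_1$, that is, $i_2+2j_1\ge m$. Thus $f$ has order at least $m$ when $x_2$ and $p_1$ are given the weights $1$ and $2$.

The function $E=x_1p_1+x_2p_2$ has order $1$. Write $f=E^rg$ with $g$ prime to $E$, so that $g$ has order at least $m-r$. Substituting $p=(-x_2,x_1)$ in $g$ gives a nonzero binary form of degree $m+d-2r$. It vanishes to order at least $(m-r)/2$ at each of the four points. Therefore $m+d-2r\ge2(m-r)$, as claimed.

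Let $\mathbb B\subset T^*\C^2$ be a closed ball disjoint from $\{x=0\}$. By the claim, every $f\in R_d$ is bounded on the set of points $(e^sx,e^{-s}p)$ with $(x,p)\in\mathbb B$ and $s\ge0$. This set has infinite volume for $\Omega^2\wedge\bar\Omega^2$. Integration along the fibers of $Y\setminus N\to Z$ shows that $\{|f|<c\}$ has finite volume exactly when $(Z,\frac2d\operatorname{div}f)$ is klt. So $Z$ is not of Fano type, and Proposition~\ref{necessity} applies.
\end{proof}

\section{Cotangent Bundles as Quotients of Cones}

In this section $Z$ is of Fano type and $\alpha$ is a K\"ahler class on $N$. If $n=1$, then $N=\P^1$, and the Eguchi--Hanson metrics satisfy the existence statements of Theorems~\ref{main} and~\ref{growth}. We therefore assume $n\ge2$.

By (F3), $H^{1,1}(N,\R)=\Pic(N)\otimes\R$. Choose very ample line bundles $L_1,\dots,L_k$ forming a basis of $\Pic(N)\otimes\Q$ such that
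\[
\alpha=2\pi\sum_i\ell_i\,c_1(L_i),\qquad \ell_i>0 .
\]
For $\chi\in\Z^k$ put $L^\chi=\bigotimes L_i^{\chi_i}$. Let $\hat N\to N$ be the principal bundle under $T=(\C^\times)^k$ whose functions of weight $\chi$ are the sections of $L^\chi$. Put
\[
\hat Y=T^*\hat N,\qquad \cY=\hat Y/T .
\]
Then $\cY$ is the total space of the dual of the Atiyah bundle $\mathcal E$, which is an extension
\[
0\to\cO_N^k\to\mathcal E\to TN\to0 .
\]
The holomorphic moment map of $T$ descends to a map $h=(h_1,\dots,h_k)\colon\cY\to\C^k$ with $h^{-1}(0)=Y$. Its fibers are twisted cotangent bundles. Unless stated otherwise, ``degree'' refers to fiberwise scaling, so each $h_i$ has degree one.

\subsection{Lifting functions to twisted cotangent bundles}\label{lifting}

\begin{proposition}\label{lift}
The restriction map $\cO(\cY)\to\cO(Y)$ is surjective.
\end{proposition}

\noindent{\bf Proof. Step 1:} Fix $\chi\in\Z_{>0}^k$ and put $L=L^\chi$. We first enlarge $Y$.

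The ring $\Cox(Z)=\bigoplus_{\chi'\in\Z^k}H^0(Y,L^{\chi'})$ is finitely generated by (F3). So is $S=\bigoplus_{m\ge0}H^0(Y,L^m)$. After replacing $\chi$ by a multiple, we may assume that $S$ is generated by $S_1$ over $S_0=R$. The variety $\tilde Y=\operatorname{Proj}S$ is covered by the affine sets $U_s=\Spec S_{(s)}$, where $s\in S_1$ is homogeneous. Here $S_{(s)}=\cO(Y_s)$, with $Y_s=\{s\ne0\}\subset Y$.

The set $Y_s$ is affine for $s\in H^0(N,L)$. So we have an open embedding $j\colon Y\to\tilde Y$ with $j^{-1}(U_s)=Y_s$ and $j_*\cO_Y=\cO_{\tilde Y}$.

The rings $R$ and $S_{(s)}$ are the $T$-invariants of $\Cox(Z)$ and of its localization at $s$. By (F3) and Boutot's theorem \cite{Bou}, they have rational singularities. The map $\tilde Y\to\Spec R$ is projective, and it is birational because $\xi$ is big. Hence
\begin{equation}\label{vanishing}
H^i(\tilde Y,\cO_{\tilde Y})=0\qquad(i>0).
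\end{equation}
The Leray spectral sequence now gives
\[
H^0(\tilde Y,R^1j_*\cO_Y)=H^1(Y,\cO_Y)=\bigoplus_{d\ge0}H^1(N,S^dTN).
\]
In particular, {\em this space has no nonzero elements of negative degree.}

\step{2} Consider the one-parameter family $\cY_\chi=h^{-1}(\C\chi)$. It equals $T^*\hat N_L/\C^\times$, where $\hat N_L=\hat N/\ker\chi$. Let $t$ be the moment map of this $\C^\times$-action, so that $Y=\{t=0\}$. Local functions $f$ on $\cY_\chi$ and local sections $\sigma$ of $L$ on $\cY_\chi$ are functions on $T^*\hat N_L$ of weights $0$ and $1$. With a suitable sign convention, their Poisson brackets with $t$ are $\{f,t\}=0$ and $\{\sigma,t\}=\sigma$.

Let $\cO_m=\cO_{\cY_\chi}/(t^m)$, a sheaf on $Y$. We prove the following two statements for all $m\ge1$ and all homogeneous $s\in S_1$.
\begin{itemize}
\item[$(A_m)$] Over $Y_s$, the section $s$ lifts to a section of $L\otimes\cO_m$.
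\item[$(B_m)$] Over $Y_s$, the map of sheaves $\cO_{m+1}\to\cO_m$ has a $\C$-linear right inverse.
\end{itemize}
Statement $(A_1)$ is trivial.

Assume $(A_m)$ and let $\sigma$ be the lift. The formula $\partial f=\sigma^{-1}\{\sigma,f\}$ defines a map $\partial\colon\cO_{m+1}\to\cO_m$ over $Y_s$. It is well defined because changing $\sigma$ by $t^m\sigma'$ changes $\{\sigma,f\}$ by $t^m\{\sigma',f\}$. We have
\[
\partial(t^if)=it^{i-1}f+t^i\partial f .
\]
Hence $\partial\colon t\cO_{m+1}\to\cO_m$ is an isomorphism, and $\ker\partial$ maps isomorphically onto $\cO_Y$. It follows that $\cO_{m+1}=\bigoplus_{i\le m}t^i\ker\partial$, which gives $(B_m)$.

Now assume $(A_m)$ and $(B_m)$. Let $\delta$ be the connecting map of the sequence
\[
0\to L\xrightarrow{\,t^m\,}L\otimes\cO_{m+1}\to L\otimes\cO_m\to0 .
\]
For a lift $\sigma$ of $s$ as in $(A_m)$, put
\[
o_s=s^{-1}\delta(\sigma)\in H^1(Y_s,\cO_Y)=H^0(U_s,R^1j_*\cO_Y).
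\]
If $\sigma'$ lifts $s'$, then $\sigma'=u\sigma$ on $Y_s\cap Y_{s'}$ for a section $u$ of $\cO_m$. By $(B_m)$, $u$ lifts to $\cO_{m+1}$ on that set. So $\delta(\sigma')=(s'/s)\,\delta(\sigma)$, and the classes $o_s$ glue to a global section of $R^1j_*\cO_Y$.

We may choose each $\sigma$ homogeneous. Since $t$ has degree one, this global section has degree $-m$. It vanishes by Step 1, which proves $(A_{m+1})$.

\step{3} By $(B_m)$, the sequence $0\to\cO_{\tilde Y}\to j_*\cO_{m+1}\to j_*\cO_m\to0$ is exact. By (\ref{vanishing}), the map $H^0(Y,\cO_{m+1})\to H^0(Y,\cO_m)$ is surjective.

Let $\mathcal I=(h_1,\dots,h_k)\subset\cO_\cY$. The obstruction to lifting a global section of $\cO_\cY/\mathcal I^m$ to $\cO_\cY/\mathcal I^{m+1}$ is a homogeneous polynomial of degree $m$ on $\C^k$ with values in $H^1(Y,\cO_Y)$. We have just shown that it vanishes on every line $\C\chi$ with $\chi\in\Z^k_{>0}$. So it is zero.

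Thus every $f\in R_d$ lifts to a section of $\cO_\cY/\mathcal I^{d+1}$, which we may take of degree $d$. As $\mathcal I^{d+1}$ has no part of degree $d$, this lift is an element of $H^0(N,S^d\mathcal E)\subset\cO(\cY)$.\qed

\subsection{The symplectic cone}

\begin{proposition}\label{symplectic}
The ring $\cO(\hat Y)$ is finitely generated, and $\hat Y$ is an open subset of $X=\Spec\cO(\hat Y)$. The canonical form of $\hat Y$ and the action of $\T=T\times\C^\times$, where $\C^\times$ scales the fibers, make $X$ satisfy the hypotheses of Theorem~\ref{cone}.
\end{proposition}

\noindent{\bf Proof. Step 1:} We show that $P=\P(\mathcal E)$ is of Fano type. Let $\xi_P=\cO_P(1)$, so that $-K_P=(n+k)\xi_P$. The $h_i$ are sections of $\xi_P$, and their divisors meet transversally in $Z$.

Lift a homogeneous basis of $R$ by Proposition~\ref{lift}. The products of these lifts with monomials in the $h_i$ are linearly independent. Since $\xi$ is big, it follows that $h^0(P,d\xi_P)\ge c\,d^{2n+k-1}$ for large $d$. So $\xi_P$ is big.

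By (F1), there are $d>0$, $0\neq f\in R_d$ and $q>n$ such that $(Z,\frac qd\operatorname{div}f)$ is log canonical. Let $\tilde f$ be a lift of $f$ of degree $d$. By inversion of adjunction \cite{Kaw}, applied $k$ times, the pair
\[
\Big(P,\ \sum_i\operatorname{div}h_i+\frac qd\operatorname{div}\tilde f\Big)
\]
is log canonical near $Z$. The base ideal $\fb$ of $|d\xi_P|$ contains $\tilde f$ and all the $h_i^d$, so its zero set lies in $Z$. For every divisor $F$ over $P$ with center in $Z$ we have
\[
A(F)\ge\sum_i\ord_Fh_i+\frac qd\ord_F\tilde f\ge\frac{k+q}d\ord_F\fb .
\]
Thus $d\cdot\lct(\fb)\ge k+q>k+n$, and (F1) applies.

\step{2} We have
\[
\cO(\hat Y)=\bigoplus_{d\ge0,\,\chi\in\Z^k}H^0(P,d\xi_P+L^\chi)=\Cox(P).
\]
By (F3), $X$ is an affine variety with rational singularities. The manifold $\hat Y$ is quasi-affine because the $L_i$ are ample. So it is open in $X$, and its complement has codimension at least two because the two varieties have the same functions. Hence the canonical form extends to a symplectic form on $X^{\rm reg}$, and $X$ is Gorenstein. By Namikawa's extension theorem \cite{Nam}, $X$ has symplectic singularities.

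Finally, grade $\Cox(P)$ by the degree of divisors with respect to an ample class on $P$. This grading comes from a one-parameter subgroup of $\T$. It is non-negative, and only the constants have degree zero. The symplectic form has the same weight as the $h_i$, which is positive.\qed

\subsection{The hyperk\"ahler quotient}

\begin{proposition}\label{existence}
The class $\alpha$ contains a form with a global Feix--Kaledin structure. Let $\phi$ be its potential from Lemma~\ref{potential}. For every finite tuple $F$ of elements of $R$ there are $c,\varepsilon,C>0$ such that
\begin{equation}\label{coercive}
\phi\ge c\,|F|^\varepsilon-C .
\end{equation}
\end{proposition}

\noindent{\bf Proof. Step 1:} Let $\kappa$ be given by Theorem~\ref{cone}. The torus $T$ acts freely on $\hat Y$, so $\hat Y\subset X^{\rm reg}\setminus\{o\}$. Thus $\hat Y$ is hyperk\"ahler. The group $T_c$ preserves $dd^c\kappa$ and the symplectic form, hence the whole structure.

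For $x\in\hat N$, let $\|x\|_i>0$ be the largest modulus at $x$ of the elements of a fixed basis of $H^0(N,L_i)$. Then $\|e^\tau x\|_i=e^{\tau_i}\|x\|_i$. By Theorem~\ref{cone}(ii),
\begin{equation}\label{proper}
\kappa(y)\ge c\sum_i\|x\|_i^\varepsilon-C\qquad(y\in T^*_x\hat N)
\end{equation}
for some positive constants. All the $\ell_i$ are positive, so the minimum
\[
\Psi(y)=\min_{\tau\in\R^k}\big(\kappa(e^\tau y)-\av{\ell,\tau}\big)
\]
is attained for every $y\in\hat Y$.

Let $Q\subset\hat Y$ be the zero level of the holomorphic moment map. The hyperk\"ahler quotient of $\hat Y$ at level $(\ell,0)$ is the K\"ahler quotient of $Q$ at level $\ell$ \cite{HKLR}. By Lemma~\ref{legendre} it is all of $Q/T=T^*N$, and its K\"ahler form $\omega$ pulls back to $dd^c\Psi|_Q$.

The tautological one-form of $\hat Y$ restricts on $Q$ to the pullback of that of $Y$. So the reduced holomorphic symplectic form is $\Omega$. Fiberwise rotations commute with $T$ and preserve $\kappa$, so they preserve $\omega$. We have thus obtained a global Feix--Kaledin structure.

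Let $\psi$ be the restriction of $\Psi$ to the zero section $\hat N\subset Q$. Then $\psi(tx)=\psi(x)+\av{\ell,\log|t|}$, and $dd^c\psi$ is the pullback of $\omega|_N$. Therefore $[\omega|_N]=2\pi\sum\ell_ic_1(L_i)=\alpha$.

\step{2} For $y\in Q$ lying over $x\in\hat N$, the difference $\Psi(y)-\psi(x)$ depends only on the image of $y$ in $Y$. It equals $\phi$, by the uniqueness in Lemma~\ref{potential}.

By Proposition~\ref{lift}, $F$ lifts to a tuple of $T$-invariant functions on $X$. By Theorem~\ref{cone}(ii), after changing the constants, $\frac12\kappa(e^\tau y)\ge c|F(y)|^\varepsilon-C$ for all $\tau$. By (\ref{proper}),
\[
\tfrac12\kappa(e^\tau y)-\av{\ell,\tau}\ge\sum_i\ell_i\log\|x\|_i-C\ge\psi(x)-C' .
\]
The last inequality holds because $\psi-\sum\ell_i\log\|\cdot\|_i$ descends to a continuous function on the compact manifold $N$. Adding the two estimates gives (\ref{coercive}).\qed

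\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{existence} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. The holomorphic symplectic form of a hyperk\"ahler manifold is parallel, so (iii)$\Rightarrow$(iv). Proposition~\ref{necessity} gives (iv)$\Rightarrow$(i).
\end{proof}

\section{Volume Growth and Linear Quotients}

\subsection{Proof of Theorem~\ref{growth}}

\step{1} Consider a global Feix--Kaledin structure, with potential $\phi$ and class $\alpha=[\omega_N]$. The function $\rho$ increases strictly along the rays in the fibers. So for $t>0$ the quotient $Z_t=\{\rho=t\}/U(1)$ is an open subset of $Z$. Suppose that it is non-empty, and put
\[
\phi_t(y)=\inf_{\tau\in\R}\big(\phi(e^\tau y)-t\tau\big),\qquad y\in Y\setminus N .
\]
Then $\phi_t(\lambda y)=\phi_t(y)+t\log|\lambda|$. By Kiselman's minimum principle \cite[Ch.~I, \S7]{Dem}, the current $\pi^*\omega_N+dd^c\phi_t$ is positive. It descends to a closed positive current $\Theta_t$ on $Z$ in the class $\alpha+2\pi t\,c_1(\xi)$. By Lemma~\ref{legendre}, applied locally over $N$, $\Theta_t$ is the reduced K\"ahler form on $Z_t$. Integration along the circles gives
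\begin{equation}\label{DH}
\cV(t)=4\pi n\int_0^t\Big(\int_{Z_s}\Theta_s^{2n-1}\Big)\,ds .
\end{equation}

By Boucksom \cite{Bk}, the volume of a $(1,1)$-class is the supremum of $\int\Theta_{\rm ac}^{2n-1}$ over the closed positive currents $\Theta$ in the class. It is continuous and homogeneous, and it extends the volume of line bundles. Hence
\[
\int_{Z_s}\Theta_s^{2n-1}\le\vol\big(\alpha+2\pi s\,c_1(\xi)\big)=(2\pi s)^{2n-1}\big(\vol(\xi)+o(1)\big).
\]
With (\ref{DH}) this gives the upper bound. If the upper limit is positive, then $\xi$ is big, and $Z$ is of Fano type by Proposition~\ref{necessity}.

\step{2} Conversely, let $Z$ be of Fano type and take the structure of Proposition~\ref{existence}. Let $F$ be a basis of $R_d\neq0$. By (\ref{coercive}), $\phi$ grows exponentially in $\tau$ along every ray $e^\tau y$ with $F(y)\ne0$. So $Z_s\supset\{F\neq0\}$ for all $s>0$. Minimizing (\ref{coercive}) along the rays gives
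\[
\phi_s\ge\frac sd\log|F|-C_s .
\]
Thus $\Theta_s$ is less singular than $\pi^*\omega_N+\frac sd\,dd^c\log|F|$, and both currents are smooth on $\{F\ne0\}$. By the monotonicity of non-pluripolar masses \cite[Thm.~1.16]{BEGZ},
\[
\int_{Z_s}\Theta_s^{2n-1}\ge\Big(\frac sd\Big)^{2n-1}\int_{\{F\ne0\}}(dd^c\log|F|)^{2n-1}=(2\pi s)^{2n-1}\frac{M_d}{d^{2n-1}} ,
\]
where $M_d$ is the moving self-intersection number of $|d\xi|$. Fujita's theorem says that $\limsup_d M_d/d^{2n-1}=\vol(\xi)$ \cite[\S11.4]{Laz}. Now (\ref{DH}) gives $\cV(t)\ge\vol(\xi)(2\pi t)^{2n}$.\qed

\subsection{Proof of Corollary~\ref{linear}}

By Theorem~\ref{abasheva} and Proposition~\ref{necessity}, it suffices to show that $TN$ is big.

Let $G$ be the complexification of $G_c$. Let $\theta$ be the value at the origin of the moment map on $V$, extended to a $G$-invariant element of $\mathfrak g^*$. Then $N=V^s/G$, and $G$ acts freely on the stable locus $V^s$. By the Hilbert--Mumford criterion (see \cite[\S2.4]{Ab}), if $x\in V^s$ has a limit under a nontrivial one-parameter subgroup $\lambda$, then $\av{\theta,\lambda}\ne0$.

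Let $\mathcal M\colon V\oplus V^*\to\mathfrak g^*$ be the holomorphic moment map, and put
\[
W=\{(x,y)\in V^s\times V^*\ :\ \mathcal M(x,y)=\theta\}.
\]
Then $W/G$ is an affine bundle over $N$ modelled on $T^*N$.

Suppose that $(x,y)\in W$ has a limit under $\lambda$. Then $x$ and $y$ involve only non-negative weights of $\lambda$, so $\av{\theta,\lambda}=\av{\mathcal M(x,y),\lambda}=0$. Hence $\lambda$ is trivial. It follows that all orbits in $W$ are closed in $V\oplus V^*$, and so the invariant polynomials separate the points of $W/G$.

We thus have $2n$ algebraically independent functions on $W/G$ which are polynomial along the fibers. The space $\mathcal F_d$ of holomorphic functions of degree at most $d$ along the fibers therefore has dimension at least $c\,d^{2n}$. Taking leading terms embeds $\mathcal F_d/\mathcal F_{d-1}$ into $H^0(N,S^dTN)$. Hence $\limsup_d h^0(Z,d\xi)/d^{2n-1}>0$, and $\xi$ is big.\qed

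\section{Appendix: Invariant Metrics on Symplectic Cones}

We prove Theorem~\ref{cone}. The substance is in the following quoted results, and our task is only to make them compatible with the given $\T$ and $\Omega$.

\begin{itemize}
\item[(C1)] Some good torus action on $X$ with vertex $o$ has a Reeb vector $\zeta$ for which $(X,\zeta)$ is a K-semistable Fano cone \cite[Thm.~1.2]{XZ}. This cone is K-polystable \cite[Thm.~1.2, Cor.~1.3]{Od}. The valuation $\mathrm{wt}_\zeta$ is the unique minimizer of the normalized volume up to scale (see \cite[Thm.~2.1]{XZ}). We normalize $\zeta$ so that a generator of the canonical module has weight $\dim X$.
\item[(C2)] The term of lowest $\zeta$-weight of a symplectic form on $X$ is non-degenerate \cite[Thm.~1.1]{XZ}.
\item[(C3)] There is a Ricci-flat K\"ahler cone metric $g$ on $X^{\rm reg}\setminus\{o\}$ with Reeb vector $\zeta$, invariant under the compact part of any given algebraic torus commuting with $\zeta$. Its radius $r$ is comparable to a continuous proper function on $X$ which is homogeneous of degree one and vanishes only at $o$. These are results of Chi Li and Nghiem, recalled in \cite[\S1 and Lemma~2.1]{Od}.
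\item[(C4)] Every reflexive $p$-form of $\zeta$-weight $p$ is parallel for $g$ \cite[Thm.~1.1]{Od}.
\end{itemize}

\step{1} We may assume that $\zeta$ commutes with $\T$. Put $\mathcal R=\cO(X)$. By uniqueness of the minimizer, $\T$ preserves the filtration defined by $\mathrm{wt}_\zeta$. So $\T$ acts on $\gr\mathcal R$, which the $\zeta$-grading identifies with $\mathcal R$. This second action commutes with $\zeta$ and has the same finite weight multiplicities as the first.

On the completion $\hat{\mathcal R}$, the two actions differ by a cocycle with values in the pro-unipotent group of automorphisms acting trivially on $\gr\mathcal R$. Since $\T$ is linearly reductive, they are conjugate by an element $u$ of this group. For either action, $\mathcal R$ is the span of the eigenvectors in $\hat{\mathcal R}$. So $u$ is an automorphism of $X$, and we transport $\zeta$ by it.

\step{2} We may also assume that $\Omega$ has $\zeta$-weight $2$. Its lowest term $\Omega'$ is closed and has the same $\T$-character as $\Omega$. It is non-degenerate by (C2), so its weight is $2$ by our normalization.

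The closed reflexive two-forms with this character make up a finite-dimensional vector space. Their top powers are constant multiples of the top power of $\Omega$, since $\mathcal R^\T=\C$. Hence the non-degenerate ones form a Zariski open subset, which is connected. Join $\Omega$ to $\Omega'$ by a smooth path $\Omega_t$ in this subset.

Contraction with the Euler field of the given one-parameter subgroup gives $\dot\Omega_t=d\beta_t$, with $\beta_t$ of the same character. The vector fields $v_t$ defined by $\iota_{v_t}\Omega_t=-\beta_t$ are $\T$-invariant derivations of $\mathcal R$. They preserve the finite-dimensional weight spaces, so they integrate to $\T$-equivariant automorphisms of $X$. By Moser's argument, the time-one map identifies $\Omega$ with $\Omega'$. We transport $\zeta$ once more.

\step{3} Take a $\T_c$-invariant metric $g$ as in (C3). By (C4), $\Omega$ is parallel. Define $B$ by $\Re\Omega=g(B\,\cdot,\cdot)$. This endomorphism is parallel, skew and invertible, and it anticommutes with $I$. Put
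\[
S=(-B^2)^{1/2},\qquad J=BS^{-1},\qquad g'=g(S\,\cdot,\cdot).
\]
These tensors are parallel, so $g'$ has the same Levi-Civita connection as $g$. The triple $(g',I,J)$ defines a hyperk\"ahler structure with holomorphic symplectic form $\Omega$. An element of $\T_c$ replaces $B$ by $Be^{\vartheta I}$ for some real $\vartheta$. This does not change $B^2$, so $g'$ is invariant.

The radial field $E=r\partial_r$ satisfies $\nabla E=\mathrm{id}$. Therefore $\kappa=\frac14g'(E,E)$ has Hessian $\frac12g'$, and $dd^c\kappa$ is the K\"ahler form of $g'$. This proves (i).

The eigenvalues of $S$ are constant, so $\kappa$ is comparable to $r^2$. By the last part of (C3), a regular function of $\zeta$-weight $q$ is bounded by $C\kappa^{q/2}$. Every element of $\mathcal R$ is a finite sum of such functions, which proves (ii).\qed

\end{document}
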